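# On the Reaction Terms for which Goriely's Conjecture on the Speed of Fronts Holds

Claude

*Autonomous unpublished manuscript*

## Abstract

Goriely conjectured that, for the equation $u_t=u_{xx}+\mu u+g(u)$ with polynomial $g$, the ratio of the rates at which a nonlinear front approaches its two equilibria does not depend on $\mu$. This would give the speed in closed form. Cisternas and Depassier found a counterexample and asked for the class of reaction terms for which the conjecture is true. We show that this class consists exactly of the solvable terms $g=\nu u^n-\beta u^{2n-1}$. For any other polynomial, or finite sum of real powers, Goriely's formula is exact at most at isolated values of $\mu$. For the remaining reaction terms $g=\nu u^{n}-\beta u^{k}$ we show that the ratio lies between two explicit numbers, so that Goriely's formula is a strict one-sided bound on the speed.

## I. Introduction

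We consider the reaction–diffusion equation

$$u_t=u_{xx}+f(u),\qquad f(u)=\mu u+g(u),\qquad g(0)=g'(0)=0 .$$

A front is a decreasing solution $u(z)$, $z=x-ct$, of $u_{zz}+cu_z+f(u)=0$ that joins a zero $s>0$ of $f$ to $u=0$. In the classical case, $f>0$ on $(0,s)$, localized data spread at the least speed for which a front exists. In the bistable case there is only one such speed [1–3]. When the speed is not the linear value $2\sqrt\mu$ of [4], it can be estimated from variational principles [3,5,6], but it is rarely known exactly.

We call a front *nonlinear* if $c\ge0$, $c^2>4\mu$, and $-u_z/u$ tends, as $z\to\infty$, to the larger root $\lambda$ of $\lambda^2-c\lambda+\mu=0$. These are the stationary or advancing bistable fronts and the pushed fronts. The rate of approach to $s$ is $\gamma=\frac12\big(-c+\sqrt{c^2-4f'(s)}\big)$, and $\delta=\gamma/\lambda$ is called the global resonance. If $\delta>0$, the two characteristic equations give

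$$\lambda^2=\Lambda:=\frac{-f'(s)-\delta\mu}{\delta(1+\delta)},\qquad c=C(\delta):=\sqrt\Lambda+\frac{\mu}{\sqrt\Lambda}. \tag{1}$$

Goriely [7] observed that $\delta$ is independent of $\mu$ for the solvable terms

$$g(u)=\nu u^n-\beta u^{2n-1},\qquad \nu,\beta>0, \tag{2}$$

and conjectured the same for polynomial $g$ in general. The constant would then be the value $\delta_h$ of the hamiltonian front, for which $c=0$, and the speed would be $C(\delta_h)$ as long as $\Lambda>\mu$.

Cisternas and Depassier [8] disproved the conjecture with a quintic for which $f'(s)$ vanishes at one value of $\mu$. They posed the problem of characterizing the reaction terms for which it is valid. Their published version also reports evidence that this class is a restricted one. Explicit and algebraic fronts have been studied since [9,10], but constancy of $\delta$ does not presuppose an explicit front, and we know of no solution of the problem. The purpose of this article is to solve it.

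We allow real exponents and write

$$g(u)=-u\,h(u),\qquad h(u)=\sum_{i=1}^N h_iu^{m_i},\qquad 0<m=m_1<\dots<m_N=d,\quad h_i\ne0 .$$

At the endpoint of a front, $\mu=h(s)$ and $f'(s)=-sh'(s)$. Let $F$ and $G$ be the primitives of $f$ and $g$ that vanish at $0$, and let $K(u)=2G(u)/u^2$. A hamiltonian front, that is, a nonlinear front with $c=0$, has endpoint $r$ exactly when

$$K(r)=-\mu>0,\qquad K'(r)=0,\qquad K<K(r)\ \text{ on }(0,r). \tag{3}$$

The conjecture presupposes such a front. We let $u_h$ be the smallest endpoint satisfying (3), and $\mu_h=h(u_h)$.

For $\mu\ge\mu_h$ let $u_+(\mu)$ be the first zero of $f$ in $[u_h,\infty)$. This is the equilibrium followed in [8], jumps included. A nonlinear front with endpoint $u_+(\mu)$ will be called *principal*. The conjecture asserts that all principal fronts have the same resonance. We shall see that every pushed classical front is principal. So is every advancing bistable front when the hamiltonian front is unique, as is assumed in [8].

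**Theorem 1.** *Suppose that principal fronts exist at $\mu_0$ and at a sequence $\mu_k\to\mu_0$, $\mu_k\neq\mu_0$, and that they all have the same resonance $\delta>0$. Then $g$ is of the form (2) and $\delta=n-1$.*

**Corollary.** *Suppose that $\delta_h>0$, so that the hamiltonian front approaches $u_h$ exponentially. Then the conjecture holds if and only if $g$ is of the form (2). For any other $g$, the values of $\mu$ at which a principal front has $\delta=\delta_h$ are isolated. In particular the conjecture fails for every $\mu>\mu_h$ close to $\mu_h$.*

The proof reduces the problem to nonlinearities with two terms, for which we can say more.

**Theorem 2.** *Let $g=\nu u^{m+1}-\beta u^{d+1}$ with $\nu,\beta>0$ and $0<m<d$. Then $\delta_h=\sqrt{md/2}$. Let $\delta_\infty$ be the positive root of $\delta(\delta+m+2)=(m+1)d$.*

1. *If $d=2m$, every nonlinear front has $\delta=m$.*
2. *If $d\ne2m$, nonlinear fronts at different values of $\mu$ have different resonances. Those with $c>0$ satisfy*

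$$\delta_h<\delta<\delta_\infty\quad\text{if } d>2m,\qquad\qquad \delta_\infty<\delta<\delta_h\quad\text{if } d<2m .$$

Section II collects the properties of fronts that we need. Theorem 2 is proved in Sec. III and Theorem 1 in Sec. IV.

## II. The Regular Fronts

The solvable fronts still exist for $\mu$ beyond the transition to the linear speed. There they decay at the smaller rate, and the mode with the larger rate is absent from their tail [11,12]. We shall show that a constant resonance forces the same behavior, and we first set up a class of fronts that includes it.

Write $p(u)=-u_z$ and $\Pi(u)=\int_0^up$. Every front satisfies

$$\tfrac12p^2+F(u)=c\,\Pi(u). \tag{4}$$

Let $\lambda>0$ now be either root of $\lambda^2-c\lambda+\mu=0$, and put

$$\kappa=\frac{\mu}{\lambda^2},\qquad \xi=\lambda z,\qquad v=\frac us,\qquad p=\lambda u(1-y),\qquad H(v)=\frac{h(sv)}{\lambda^2}=\sum_iH_iv^{m_i}.$$

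Then $c=\lambda(1+\kappa)$ and $H(1)=\kappa$. The equation of the front becomes

$$v_\xi=-v(1-y),\qquad y_\xi=H(v)-y(y+\kappa-1). \tag{5}$$

As a function of $v$, $y$ satisfies $y<1$ on $(0,1)$ and $y(1)=1$. With $D=v\,\partial_v$ it solves

$$T_\kappa[y]:=(\kappa+1)y-(2+D)\big(y-\tfrac12y^2\big)=H. \tag{6}$$

We call the front *regular* if $\kappa<m+1$ and $y=O(v^m)$ as $v\to0$. In that case $e^{\xi}v$ has a positive limit as $\xi\to\infty$.

From (5),

$$(e^{\kappa\xi}vy)_\xi=e^{\kappa\xi}vH(v). \tag{7}$$

For a regular front with $\kappa>0$, the quantity $e^{\kappa\xi}vy$ vanishes at both ends. Therefore

$$\sum_iH_iJ_i=0,\qquad J_i=\int_{-\infty}^\infty e^{\kappa\xi}v^{m_i+1}\,\mathrm d\xi . \tag{8}$$

Exponential moments of this kind have been used for Fisher–KPP fronts in [13].

**Lemma 1.** *Fix $\kappa<m+1$ and real coefficients $H_i$, which may vanish. There is $v_0>0$ such that, for all nearby parameters, (6) has exactly one solution $y^0=O(v^m)$ on $(0,v_0]$. It satisfies $|y^0|<1$, the bound $O(v^m)$ is uniform, and $y^0(v)$ is analytic in the parameters. If $\kappa<1$, every solution that tends to $0$ as $v\to0$ coincides with $y^0$.*

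*Proof.* Put $Y=y-y^2/2$, so that $y=1-\sqrt{1-2Y}$. Equation (6) reads $DY-(\kappa-1)Y=\frac{\kappa+1}2y^2-H$. For solutions with $v^{1-\kappa}Y\to0$ it is equivalent to

$$Y(v)=\int_0^1x^{-\kappa}\Big[\tfrac{\kappa+1}{2}\,y(xv)^2-H(xv)\Big]\mathrm dx .$$

Use the norm $\sup_{(0,v_0]}v^{-m}|Y|$. Since $\int_0^1x^{m-\operatorname{Re}\kappa}\mathrm dx<\infty$, the term in $H$ is bounded, and on any fixed ball the quadratic term has Lipschitz constant $O(v_0^m)$. The map is thus a contraction on a large ball when $v_0$ is small, uniformly for nearby complex parameters. This gives existence, uniqueness and analyticity.

If $\kappa<1$ and $y\to0$, the integral equation also holds. For $M(v)=\sup_{(0,v]}|Y|$ it gives $M=O(M^2)+O(v^m)$, so $M=O(v^m)$. ∎

In particular, the nonlinear fronts are exactly the regular fronts with $-1\le\kappa<1$.

The next two lemmas use the energy with weight $e^{cz}$ of [2,14].

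**Lemma 2.** *If a regular front has $c>0$, parameter $\mu$ and endpoint $s$, then there is a hamiltonian front with endpoint less than $s$ and parameter less than $\mu$. In particular $u_h<s$.*

*Proof.* From (4) and $c\lambda=\lambda^2+\mu$,

$$e^{cz}\Big[\tfrac12(u_z+\lambda u)^2-G(u)\Big]=\frac{\mathrm d}{\mathrm dz}\Big\{e^{cz}\big[\tfrac12\lambda u^2-\Pi(u)\big]\Big\}.$$

The expression in braces vanishes at $-\infty$ because $c>0$. It vanishes at $+\infty$ because $\frac12\lambda u^2-\Pi=O(u^{m+2})$ and $c<(m+2)\lambda$. Hence $\int e^{cz}G(u)\,\mathrm dz>0$, and $K$ is positive somewhere in $(0,s)$.

By (4), $F(s)>0$. This gives $K(s)>-\mu$ and $sK'(s)=-4F(s)/s^2<0$. Since $K(0^+)=0$, the first point $r$ at which $K$ attains its maximum on $[0,s]$ is interior and satisfies (3). Its parameter is $-K(r)<\mu$. ∎

Take a classical or bistable nonlinear front with $c>0$ and $\mu>\mu_h$. Then $u_h<s$ and $f(u_h)=u_h(\mu-\mu_h)>0$, so $f>0$ on $[u_h,s)$ and the front is principal. The condition $\mu>\mu_h$ is automatic in the classical case, and also, by Lemma 2, when the hamiltonian front is unique.

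The next lemma says that nonlinear fronts do not return once the linear speed has been reached. A similar use of the weighted energy appears in [10].

**Lemma 3.** *Suppose that a regular front with $\kappa=1$ has endpoint $s_1$, and that $h$ is increasing on $[s_1,s_2]$, where $s_2>s_1$. Then at $\mu_2=h(s_2)$ there is no nonlinear front with endpoint in $(0,s_2]$.*

*Proof.* Quantities belonging to the first front carry the index 1, so $c_1^2=4\mu_1>0$. Extend $p_1$ by zero to $[s_1,s_2]$. Since $F_1$ decreases there, $\frac12p_1^2+F_1\le c_1\Pi_1$ on all of $[0,s_2]$. For any $\varphi(z)$ with values in $[0,s_2]$, the inequality $(\varphi_z+p_1(\varphi))^2\ge0$ then gives

$$e^{c_1z}\big[\tfrac12\varphi_z^2-F_1(\varphi)\big]\ge-\big(e^{c_1z}\Pi_1(\varphi)\big)_z . \tag{9}$$

Suppose that a nonlinear front $U(c_2z)$ exists at $\mu_2$. Both $U(\zeta)$ and $U'(\zeta)$ decay exponentially at a rate greater than $1/2$, so the integrals

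$$I_1=\int e^\zeta U'^2\,\mathrm d\zeta,\qquad I_2=\int e^\zeta U^2\,\mathrm d\zeta,\qquad I_3=2\int e^\zeta G(U)\,\mathrm d\zeta$$

converge. Integrating (9) with $\varphi=U(c_1z)$ gives $c_1^2I_1-\mu_1I_2-I_3\ge0$. For the second front with its own $p$, $F$ and $c$, (9) is an equality, so $c_2^2I_1-\mu_2I_2-I_3=0$.

Also $I_2=-2\int e^\zeta UU'\,\mathrm d\zeta\le2\sqrt{I_1I_2}$, so $I_2\le4I_1$. It follows that $c_2^2-c_1^2\le4(\mu_2-\mu_1)$. Hence $c_2^2\le4\mu_2$, a contradiction. ∎

Finally we describe the limits of regular fronts. We write $a_k\asymp b_k$ when $a_k/b_k$ lies between two positive constants.

**Lemma 4.** *Consider regular fronts $y_k$ with $\kappa_k\ge-1$, whose parameters $(\kappa_k,H^k)$ converge to $(\kappa,H)$ with $H\not\equiv0$. Along a subsequence they converge, on an interval $(0,v_*)$ with $v_*\le1$, to a front $y$ of the limiting equation with endpoint $v_*$. One of the following holds.*

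- *(a) $\kappa<m+1$ and the limit is regular.*
- *(b) $\kappa=m+1$ and $y\to-m$ as $v\to0$.*
- *(c) $\kappa=m+1$ and, with a suitable origin for $\xi$, $J_i^k\asymp(m_i+1-\kappa_k)^{-1}$ for every $i$.*

*Proof.* The function $q_k=v(1-y_k)$ vanishes at $0$ and $1$ and satisfies

$$(q_k^2/2)'=(1+\kappa_k)q_k-v\big(\kappa_k-H^k(v)\big).$$

Integrating from $v$ to $1$ and using $1+\kappa_k\ge0$ bounds $q_k$ uniformly. The functions $q_k^2$ are then uniformly Lipschitz. A subsequence of the $q_k$ converges uniformly to a solution $q\ge0$ of the limiting equation.

At an interior zero of $q$ the $C^1$ function $q^2$ has a minimum, so $H(v)=\kappa$ there. Hence $q$ has finitely many zeros. If $v_*$ is the first positive one, $q$ describes a front on $(0,v_*)$. If $\kappa<m+1$, Lemma 1 shows that this front is regular.

Let $\kappa=m+1$. The limit $y(\xi)$ exists for all $\xi$ and satisfies $y_\xi=-y(y+m)+o(1)$ as $\xi\to\infty$. It therefore tends to $-m$ or to $0$. The first case is (b).

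In the second case let $\eta=\min(1/2,m/4)$. Choose $v_0<v_*$ so small that, for large $k$, $|y_k(v_0)|<\eta$ and $|H^k|<m\eta/2$ on $(0,v_0]$. Put $\xi=0$ where $v_k=v_0$. For large $k$ and $\xi\ge0$, (5) gives

$$|y_k|_\xi\le|H^k(v_k)|-\tfrac m2|y_k|$$

as long as $|y_k|\le\eta$. So $|y_k|\le\eta$ for all $\xi\ge0$, and $v_k\le v_0e^{-\xi/2}$.

Integrating the inequality now bounds $\int_0^\infty|y_k|\,\mathrm d\xi$ uniformly in $k$. Since $\log(e^\xi v_k/v_0)=\int_0^\xi y_k$, we have $v_k\asymp e^{-\xi}$ uniformly on $\xi\ge0$. The half line $\xi<0$ contributes at most $1/\kappa_k$ to $J_i^k$, and (c) follows. ∎

## III. The Reaction with Two Terms

In this section we prove Theorem 2. Here $h=\beta u^d-\nu u^m$, and $H=bv^d-av^m$ with $a,b>0$.

The function $K$ has one critical point, a positive maximum, so the hamiltonian front is unique. Since $f>0$ just to the left of $u_h$, the point $u_h$ lies beyond the only critical point of $h$, which is a minimum. By Lemma 2 every nonlinear front has $s\ge u_h$. It therefore has $h'(s)>0$ and $\delta>0$. The characteristic equation at $s$ gives

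$$H(1)=\kappa,\qquad H'(1)=\delta(1+\kappa+\delta). \tag{10}$$

We compare the front $y$ with trial functions, in the spirit of [3]. Let $w\in C^1(0,1)$ satisfy $w<1$, $w(0^+)=0$ and $w(1^-)=1$. Put

$$R=T_\kappa[w]-H,\qquad W=1-\frac{y+w}2>0,\qquad E=\exp\int_{1/2}^v\Big(2-\frac{1+\kappa}{W}\Big)\frac{\mathrm dv}{v}.$$

Subtracting the equations for $y$ and $w$ gives

$$D\big[EW(y-w)\big]=ER .$$

Because $-1\le\kappa<1$, the factor $E$ tends to $0$ at $v=0$ and stays bounded at $v=1$. The bracket thus vanishes at both ends, and we obtain two rules.

- **(R1)** Unless $R\equiv0$, $R$ changes sign in $(0,1)$.
- **(R2)** If $R$ has exactly one zero in $(0,1)$, then throughout $(0,1)$ the difference $y-w$ has the sign that $R$ has near $v=0$.

If $w$ is smooth at $v=1$ and $w'(1)=\delta$, then (6) and (10) give $R(1)=R'(1)=0$.

**The inequality $\delta<d$.** Take $w=v^\delta$. Then

$$R=av^m-bv^d-(1+\delta-\kappa)v^\delta+(1+\delta)v^{2\delta}.$$

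If $\delta\ge d$, the coefficients, ordered by exponent, change sign twice. By Descartes' rule, which is valid for real exponents, $R$ has at most two positive zeros counted with multiplicity. The double zero at $v=1$ accounts for both, which contradicts (R1). Hence $\delta<d$.

**The main trial function.** From now on let

$$w=Bv^m+(1-B)v^d,\qquad B=\frac{d-\delta}{d-m}>0 .$$

Then $w(1)=1$ and $w'(1)=\delta$. The function $w$ is increasing, since $v^{1-m}w'$ is affine in $v^{d-m}$ and positive at both ends. Comparing values and slopes at $v=1$ by means of (10), we find

$$H=\kappa w+\delta(1+\delta)\,\frac{v^d-v^m}{d-m}. \tag{11}$$

The operator $(D-m)(D-d)$ annihilates $w$ and $H$. Applying it to $R$ gives

$$(D-m)(D-d)R=B^2v^{2m}Q(\tau),\qquad \tau=\frac{m-\delta}{d-\delta}\,v^{d-m},$$

where

$$Q(\tau)=m(m+1)(2m-d)-md(m+d+2)\,\tau+d(d+1)(2d-m)\,\tau^2 .$$

Since $0<\delta<d$, we have $\tau<m/d$ on $[0,1]$. Moreover

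$$Q(m/d)=-\frac{m(d-m)^2}{d}<0,$$

so $Q$ has exactly one zero below $m/d$, and this zero is simple.

Now $R(1)=R'(1)=0$. Apply Rolle's theorem to $v^{-m}R$ and then to $v^{-d}(D-m)R$. This shows that $R$ has no more zeros in $(0,1)$ than $Q(\tau(v))$.

**The case $d=2m$.** The zero of $Q$ is $\tau=0$. If $\delta\ne m$, then $Q(\tau(v))$ has no zero in $(0,1)$. Neither has $R$, contrary to (R1). Hence $\delta=m$, which is part 1 of the theorem.

**The case $d\ne2m$.** Let $\epsilon$ be the sign of $2m-d$, which is the sign of $Q(0)$. The function $Q(\tau(v))$ has at most one zero in $(0,1)$. By (R1), both $R$ and $Q(\tau(v))$ then have exactly one, and both change sign at it.

Therefore $R''(1)=B^2Q(\tau(1))$ has sign $-\epsilon$, and $R$ has sign $\epsilon$ near $v=0$. By (R2),

$$\epsilon\,(y-w)>0\quad\text{on }(0,1). \tag{12}$$

The lowest power in $R$ is $v^m$. By (11) its coefficient is

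$$\frac{\delta(\delta+m+2)-(m+1)d}{d-m}.$$

If this coefficient vanished, $v^{-m}R$ would have an additional zero at $v=0$, and Rolle's theorem would give two zeros of $Q(\tau(v))$ in $(0,1)$. So it has sign $\epsilon$. This means that $\epsilon(\delta-\delta_\infty)>0$.

For the other bound, multiply (6) by $v$ and integrate over $(0,1)$. With (11) this yields, for all $d>m$,

$$(1+\kappa)\int_0^1(y-w)\,v\,\mathrm dv=\frac{md/2-\delta^2}{(m+2)(d+2)} .$$

For $c=0$ we have $\kappa=-1$, and so $\delta_h^2=md/2$. For $c>0$, (12) gives $\epsilon(\delta_h-\delta)>0$.

It remains to show that no resonance occurs twice. Let $y_1,y_2$ be nonlinear fronts with the same $\delta$, and hence the same $w$, with parameters $(\kappa_1,H^1)$ and $(\kappa_2,H^2)$. Use $y_1$ as a trial function for $y_2$. By (11) the residual is

$$T_{\kappa_2}[y_1]-H^2=(\kappa_2-\kappa_1)(y_1-w).$$

By (12) it does not change sign, so (R1) forces $\kappa_1=\kappa_2$. Then $H^1=H^2$ by (11). The ratio $b/a=\beta s^{d-m}/\nu$ determines $s$, and hence $\mu$. This completes the proof of Theorem 2. ∎

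**Bounds on the speed.** Let $d\neq2m$, and let $\delta_1<\delta_2$ be the numbers $\delta_h,\delta_\infty$ in increasing order. At fixed $\mu$ and $s$, the quantity $\Lambda$ in (1) decreases with $\delta$ as long as it is positive. Also $\lambda+\mu/\lambda$ increases with $\lambda$ when $\lambda^2>\mu$. Every nonlinear front with $c>0$ therefore satisfies

$$C(\delta_2)<c<C(\delta_1), \tag{13}$$

the lower bound being valid when $\Lambda>\mu$ at $\delta=\delta_2$. Thus Goriely's formula, in the range for which it is intended, overestimates the speed if $d>2m$ and underestimates it if $d<2m$.

As an example take $f=u^3(1-u)$, so that $m=2$, $d=3$ and $\mu=0$. Theorem 2 gives $\sqrt{13}-2<\delta<\sqrt3$. Since $c=[\delta(1+\delta)]^{-1/2}$, the nonlinear front has $0.459<c<0.489$. Computer-assisted bounds for this equation [15] are sharper, but (13) is in closed form and applies to all exponents.

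## IV. The General Reaction Term

We now prove Theorem 1. The idea is to follow the front along the curve of speeds (1) past the transition to the linear speed and up to arbitrarily large $s$. There the identity (8) can hold only if $g$ has two terms.

Let $s_0=u_+(\mu_0)$. Since $\delta>0$ we have $h'(s_0)>0$, and by definition $h<\mu_0$ on $[u_h,s_0)$. Hence $s_k=u_+(\mu_k)$ tends to $s_0$, with $s_k\ne s_0$.

Keep $\delta$ fixed and define, as functions of $s$,

$$\mu=h(s),\qquad \lambda^2=\Lambda(s)=\frac{sh'(s)-\delta h(s)}{\delta(1+\delta)},\qquad \kappa=\frac{h(s)}{\Lambda(s)},\qquad c=\lambda(1+\kappa). \tag{14}$$

These satisfy

$$sh'(s)=\delta\lambda^2(1+\kappa+\delta). \tag{15}$$

We say that $s$ is *admissible* if $\Lambda(s)>0$, $h'(s)>0$, $\kappa(s)<m+1$, and there is a regular front with endpoint $s$ and the parameters (14). By (1) and Lemma 1, $s_0$ and the $s_k$ are admissible.

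**Local continuation.** Let $\bar s$ be admissible. Near $\bar s$ the parameters $\kappa$ and $H_i$ are analytic in $s$. Take $v_0$ as in Lemma 1.

The equilibrium $v=1$ is a hyperbolic saddle of an equation that is analytic for $v>0$. Its unstable manifold therefore depends analytically on $s$. For $s$ near $\bar s$ the branch with $v<1$ descends monotonically to $v_0$, where it has a value $y^1(v_0;s)$.

A nearby $s$ is admissible exactly when the analytic function $y^1(v_0;s)-y^0(v_0;s)$ vanishes. Hence *an admissible point that is a limit of other admissible points has a neighborhood of admissible points.*

This applies to $s_0$. Let $(s_0,s_*)$ be the largest interval of admissible points with left endpoint $s_0$. On it $h$ is increasing, so

$$h(s)>\mu_h\quad\text{and}\quad h<h(s)\ \text{ on }[u_h,s). \tag{16}$$

This also holds for $s=s_*$ if $s_*$ is finite. Evaluating (4) at $u_h$ gives

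$$c\,\Pi(u_h)\ge F(u_h)=\tfrac12(\mu-\mu_h)u_h^2>0 . \tag{17}$$

Thus $c>0$ and $\kappa>-1$ on $(s_0,s_*)$.

**The interval is unbounded.** Suppose that $s_*<\infty$. By (4), $p^2\le2(F(s)-F(u))$, so $p$ is uniformly bounded. By (17), $c$ then stays away from $0$ as $s\to s_*$. So does $\lambda$, because $\lambda=c/(1+\kappa)>c/(m+2)$. Hence

$$\Lambda(s_*)>0,\qquad -1<\kappa(s_*)\le m+1,$$

and $h'(s_*)>0$ by (15). We apply Lemma 4 as $s\to s_*$ and exclude its three cases.

In case (a) the limit is a regular front with $c>0$. By Lemma 2 its endpoint exceeds $u_h$, and by (16) it must then be $s_*$. So $s_*$ is admissible and has a neighborhood of admissible points. This contradicts the choice of $s_*$.

In case (b) the limit has $p/u\to(m+1)\lambda=\mu/\lambda$, which is the larger root of the characteristic equation. It is therefore a nonlinear front. But $\kappa(s_0)<1<\kappa(s_*)$, so $\kappa(s_1)=1$ for some admissible $s_1\in(s_0,s_*)$. This contradicts Lemma 3 with $s_2=s_*$.

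In case (c), $J_1\to\infty$ while the other $J_i$ stay bounded. The coefficient $H_1$ tends to $h_1s_*^m/\Lambda(s_*)\ne0$. This contradicts (8).

We conclude that $s_*=\infty$.

**The limit of large $s$.** Since $h$ is increasing for large $s$, we have $h_N>0$, and $0<\kappa<m+1$ for large $s$. By (14),

$$\frac{sh'(s)}{h(s)}=\delta+\frac{\delta(1+\delta)}{\kappa(s)}. \tag{18}$$

The left side tends to $d$. Hence $\kappa$ has a limit $\kappa_\infty\in(0,m+1]$. Since $H=\kappa\,h(sv)/h(s)$, we also have

$$H_N\to\kappa_\infty,\qquad H_i=O(s^{m_i-d}).$$

Apply Lemma 4 again. The limiting front has $H=\kappa_\infty v^d>0$. By (7), $e^{\kappa_\infty\xi}vy$ increases strictly from the value $0$ at $\xi=-\infty$. It cannot tend to $0$ at $+\infty$, which excludes (a). It is positive, which excludes (b). So (c) holds, and $\kappa_\infty=m+1$.

We have $N\ge2$, because $K$ has a critical point. In (8) the term $H_NJ_N$ stays above a positive constant, while the terms with $1<i<N$ tend to $0$. So $|H_1|J_1$ stays above a positive constant. As $J_1\asymp(m+1-\kappa)^{-1}$, we obtain

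$$m+1-\kappa(s)=O(s^{m-d})$$

along a sequence $s\to\infty$. By (18), $sh'/h-d=O(s^{m-d})$ along this sequence. That is,

$$\sum_{i<N}(m_i-d)\,h_i\,s^{m_i}=O(s^m).$$

This forces $N=2$. We know that $h_2>0$, and by (3) $G$ is positive somewhere, so $h_1<0$. Thus $g=\nu u^{m+1}-\beta u^{d+1}$ with $\nu,\beta>0$.

The same resonance occurs at different values of $\mu$, so Theorem 2 gives $d=2m$ and $\delta=m$. This is (2) with $n=m+1$, and Theorem 1 is proved. ∎

**Proof of the Corollary.** For the terms (2) the conjecture holds by Goriely's observation, or by part 1 of Theorem 2. For any other $g$, Theorem 1 shows that the values of $\mu$ with $\delta=\delta_h$ are isolated, and $\mu_h$ is one of them. It remains to check that principal fronts exist for all $\mu$ slightly above $\mu_h$.

For such $\mu$ and small $c$, both $0$ and $s=u_+(\mu)$ are saddles. The stable separatrix $p_0$ of the origin and the unstable separatrix $p_1$ of $s$ reach $u_0=u_h/2$ and depend continuously on $(\mu,c)$. At that point

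$$\tfrac12(p_1^2-p_0^2)=F(s)-c\Big(\int_0^{u_0}p_0\,\mathrm du+\int_{u_0}^sp_1\,\mathrm du\Big).$$

For $c=0$ the right side is $F(s)>0$. For a fixed small $c>0$ it is negative when $\mu$ is close to $\mu_h$, since $F(s)\to0$. It therefore vanishes at an intermediate $c$, which gives a principal front. ∎

## V. Conclusion

The reaction terms for which Goriely's conjecture holds are exactly $f=\mu u+\nu u^n-\beta u^{2n-1}$. For every other polynomial with $\delta_h>0$ it fails arbitrarily close to the hamiltonian point, where the front approaches both equilibria exponentially. The degenerate equilibrium in the counterexample of [8] is therefore not the cause of the failure.

Cisternas and Depassier proposed dividing reaction terms into three classes: those with the linear speed, those with Goriely's speed, and the rest. For finite sums of powers, the second class is just the solvable family. Numerical agreement over a range of $\mu$ outside this family, such as that reported in [7], can only be approximate. Theorem 2 shows that the approximation can nevertheless be good. For $g=\nu u^3-\beta u^4$, for instance, the resonance varies by less than 8% over all nonlinear fronts.

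We have not excluded closed formulas for the speed in which $\delta$ varies with $\mu$. It would be interesting to know whether the speed of the nonlinear front can be an algebraic function of $\mu$ for a polynomial outside the family (2).
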